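\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\riem}{Riem}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\R}{\mathbb R}
\newcommand{\Mext}{M_{\rm ext}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title[Null splitting and positive mass under ANEC]{Null splitting and positive mass under the averaged null energy condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spacetimes whose Ricci curvature is only assumed to have nonnegative integral along complete null geodesics. We show that the null splitting theorem holds under this averaged null energy condition (ANEC) whenever the Ricci integrals over half-geodesics are Lipschitz in the initial data. This covers asymptotically simple spacetimes with any cosmological constant. We then prove that ANEC implies the positive mass theorem for globally hyperbolic, uniformly asymptotically flat spacetimes of any dimension at least four, with zero mass only for Minkowski space. No generic condition and no pointwise energy condition is used. Examples show that splitting can fail without the Lipschitz property, and that the mass can be negative if ANEC is imposed on achronal geodesics alone.
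\end{abstract}

\maketitle

\section{Introduction}

\noindent Most global theorems of general relativity rest on the focusing of light, and focusing is usually obtained from the null energy condition, $\ric(k,k)\ge0$ for null $k$. Quantum fields violate this inequality. Its integral over a complete null geodesic is more robust, and in flat space the nonnegativity of the corresponding energy integral follows from general principles of field theory \cite{FLPW,HKT}. One would therefore like to know which global theorems need only the integrated inequality.

\begin{definition}\label{def:anec}
A complete null geodesic $\gamma$ obeys the \emph{averaged null energy condition} (ANEC) if
\begin{equation}
\liminf_{S,T\to\infty}\int_{-S}^{T}\ric(\gamma',\gamma')\,ds\ge0\ .
\end{equation}
We say that ANEC holds \emph{near} $\gamma$ if it is obeyed by all complete null geodesics whose initial vectors lie in some neighborhood of $\gamma'(0)$.
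\end{definition}

Together with the generic condition, which asks that the tidal curvature be nonzero somewhere on each null geodesic, ANEC produces conjugate points \cite{Tipler,CE,Borde}. It then excludes complete \emph{null lines}, a null line being an inextendible achronal null geodesic. Penrose, Sorkin and Woolgar \cite{PSW} based an argument for positivity of mass on this fact: a negative mass advances the light rays that pass near it, and the fastest ray is a null line. The argument was developed further in \cite{Cameron,HWX}; see also \cite{GO}.

These papers leave two questions open. The first is whether ANEC is enough without the generic condition. It is suggested in \cite{PSW,Cameron} that one could perturb to a generic spacetime, but no perturbation preserving ANEC is given. The second is whether zero mass characterizes Minkowski space. Since Minkowski space is not generic, the method says nothing about this, as both \cite{Cameron} and \cite{HWX} point out.

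Under pointwise energy conditions, splitting theorems take the place of the generic condition. Galloway's null splitting theorem \cite{Galloway} states that a null line in a null complete spacetime obeying the null energy condition lies in a totally geodesic null hypersurface. Chru\'sciel and Galloway \cite{CG} and Chru\'sciel \cite{Chrusciel} obtained positive mass theorems from splitting theorems for uniformly Schwarzschildian metrics, and Paternain and Woolgar \cite{PW} have a related rigidity theorem under the null energy condition. Splitting is also known under integral conditions on \emph{half}-geodesics (see \cite{EG}, \cite[Appendix B]{GG}, and compare \cite{Galloway2}). Those conditions are much stronger than ANEC, since a half-geodesic may begin just before a region of negative energy and miss the positive energy that compensates for it.

In this paper we prove a null splitting theorem under ANEC, and we answer both questions for uniformly asymptotically flat spacetimes. For a vector $v$, let $\gamma_v$ be the geodesic with $\gamma_v'(0)=v$, and put
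\begin{equation}
I(v):=\lim_{T\to\infty}\int_0^T\ric(\gamma_v',\gamma_v')\,ds
\end{equation}
when $\gamma_v$ is defined on $[0,\infty)$ and the limit is finite. Then $I(\lambda v)=\lambda I(v)$ for $\lambda>0$, and ANEC reads $I(v)+I(-v)\ge0$. We impose no sign on $I$, only regularity.

\begin{definition}\label{def:tame}
An inextendible null geodesic $\gamma$ is \emph{tame} if $I$ is defined and Lipschitz on neighborhoods of $\gamma'(0)$ and of $-\gamma'(0)$ in the bundle of null vectors.
\end{definition}

This does not depend on the affine parametrization, because $I(v)-I(\gamma_v'(s))$ is smooth in $v$. Our first result is the following.

\begin{theorem}\label{thm:split}
Let $(M,g)$ be a spacetime in which every null line is tame and ANEC holds near every null line. Then every null line lies in a smooth, closed, achronal, totally geodesic null hypersurface.
\end{theorem}

Tameness is automatic when there is a conformal boundary. Call $(M,g)$ \emph{asymptotically simple} if $M$ is the interior of a manifold with boundary, $\Omega^2g$ extends as a smooth Lorentzian metric for some boundary defining function $\Omega$, and every inextendible null geodesic meets the boundary transversally at both ends. The boundary may have any causal character, and radiation is allowed.

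\begin{corollary}\label{cor:simple}
In an asymptotically simple spacetime obeying ANEC, every null line lies in a smooth, closed, achronal, totally geodesic null hypersurface.
\end{corollary}

For the mass we use the following setting.

\begin{definition}\label{def:af}
A spacetime of dimension $n+1\ge4$ is \emph{uniformly asymptotically flat} if it contains a closed region $\Mext\cong\R\times\{x\in\R^n: r:=|x|\ge R\}$, with coordinates $(t,x)$, on which the difference $h=g-\eta$ from the Minkowski metric obeys
\begin{equation}\label{eq:af}
\partial^jh=O(r^{-\tau-j})\quad(0\le j\le3)\ ,\qquad \ric=O(r^{-n-\epsilon})\ ,
\end{equation}
uniformly in $t$, for some $\tau>(n-2)/2$ and $\epsilon>0$. A complete null geodesic is \emph{scattering} if it runs out to $r=\infty$ in $\Mext$ at both ends.
\end{definition}

The ADM mass of such a spacetime is
\begin{equation}
E=\frac{1}{2(n-1)|\mathbb S^{n-1}|}\lim_{\rho\to\infty}\int_{\{t=0,\,r=\rho\}}(\partial_jh_{ij}-\partial_ih_{jj})\,\nu^i\,dA\ .
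\end{equation}

\begin{theorem}\label{thm:mass}
Let $(M,g)$ be globally hyperbolic and uniformly asymptotically flat.
\begin{itemize}
\item[(i)] If ANEC holds near every scattering null line, then $E\ge0$.
\item[(ii)] If every scattering null geodesic obeys ANEC and $E=0$, then $(M,g)$ is isometric to Minkowski space.
\end{itemize}
\end{theorem}

Some comments are in order. No completeness is assumed, so black holes, singularities and further ends are permitted. The energy density may be negative in every neighborhood of infinity. The hypothesis differs in kind from the dominant energy condition of \cite{SY,Witten} and from its averaged form on initial data in \cite{HKP}. On the other hand, like the hypotheses of \cite{CG,Chrusciel,Cameron}, condition \eqref{eq:af} excludes radiation through null infinity. We do not prove a mass theorem for the radiating spacetimes also considered in \cite{PSW}.

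Graham and Olum \cite{GO} proposed that semiclassical gravity obeys ANEC on achronal geodesics. Part (i) asks for only slightly more, namely ANEC on an arbitrarily small neighborhood of them. The neighborhood cannot be dropped, and neither can tameness in Theorem \ref{thm:split}.

\begin{proposition}\label{prop:ex}
In every dimension $n+1\ge4$ there exist
\begin{itemize}
\item[(i)] a geodesically complete spacetime obeying ANEC, with a null line that lies in no totally geodesic null hypersurface, and
\item[(ii)] a globally hyperbolic, uniformly asymptotically flat spacetime with $E<0$ in which every null line is complete and obeys ANEC.
\end{itemize}
\end{proposition}

Along a null geodesic, $\ric(\gamma',\gamma')$ is the derivative of $-I(\gamma')$. We absorb this derivative into the expansion $\theta$ and work with $\theta-I$. This is the weighted expansion device of Bakry-\'Emery geometry, used for timelike splitting by Case \cite{Case} and for null splitting by Woolgar and Wylie \cite{WW}. Our weight depends on the null direction, as weights do in Finsler geometry, where a weighted null maximum principle has recently been proved \cite{Finsler}. Here the weight is built from the curvature and is only Lipschitz. For the mass we follow the fastest curve strategy of \cite{PSW}. The new point is that, under ANEC, the time delay of a plane wave is superharmonic up to a drift term.

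Section 2 treats the Raychaudhuri equation. Section 3 gives the maximum principle and the proofs of Theorem \ref{thm:split} and Corollary \ref{cor:simple}. In Section 4 we analyze the time delay near infinity, and in Section 5 we prove Theorem \ref{thm:mass}. The examples are in Section 6.

\subsection{Conventions} Spacetimes are smooth, connected and time oriented, with signature $(-,+,\dots,+)$ and dimension $n+1\ge3$. We write $m:=n-1$. The relations $p\le q$ and $p\ll q$ mean $q\in J^+(p)$ and $q\in I^+(p)$. For achronal boundaries, limit curves and conjugate points we refer to \cite{BEE,ONeill}. The constant $C$ may change from line to line.

\section{The Raychaudhuri equation}

\noindent Along a null geodesic $\gamma$, let $\cR$ be the endomorphism $\riem(\cdot,\gamma')\gamma'$ of the $m$-dimensional quotient $\gamma'^\perp/\gamma'$. Its trace is $\ric(\gamma',\gamma')$. The Weingarten map $B$ of a null hypersurface with generator $\gamma$ is symmetric and obeys
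\begin{equation}\label{eq:riccati}
B'+B^2+\cR=0\ .
\end{equation}
The expansion is $\theta=\tr B$. The first lemma is a form of the usual integral focusing argument (\emph{cf} \cite{Tipler,EG}).

\begin{lemma}\label{lem:riccati}
Let $v=\gamma'(0)$. If $B$ is a symmetric solution of \eqref{eq:riccati} on $[0,\infty)$ and $I(v)$ is defined, then
\begin{equation}
\theta(0)=I(v)+\int_0^\infty|B|^2ds\ .
\end{equation}
Dually, $\theta(0)=-I(-v)-\int_{-\infty}^0|B|^2ds$ for a solution on $(-\infty,0]$ if $I(-v)$ is defined.
\end{lemma}

\begin{proof}
With $Y(s)=\int_0^s|B|^2$ we have $\theta(s)=\theta(0)-\int_0^s\tr\cR-Y(s)$. If $Y\to\infty$, then eventually $\theta\le-Y/2$ and $Y'\ge\theta^2/m\ge Y^2/4m$, so $Y$ blows up at a finite parameter value. Hence $Y$ is bounded. Then $\theta$ has a limit and is square integrable, so the limit is zero.
\end{proof}

Let $B_T$ be the Weingarten map along $\gamma$ of the light cone with vertex $\gamma(T)$, so that $B_T(s)\sim(s-T)^{-1}\id$ as $s\to T$. If $\gamma$ is an achronal half-geodesic or line, it has no conjugate points, and $B_T(s)$ is defined for all $s\ne T$.

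\begin{lemma}\label{lem:cones}
Let $\gamma$ be a null geodesic and $v=\gamma'(0)$.
\begin{itemize}
\item[(i)] If $\gamma|_{[0,\infty)}$ is achronal and $I(v)$ is defined, then $B_T(0)$ is nondecreasing for $T>0$, and $\lim_{T\to\infty}\tr B_T(0)\ge I(v)$.
\item[(ii)] If $\gamma$ is a null line, $I(\pm v)$ are defined and $I(v)+I(-v)\ge0$, then $B_T(0)\to0$ as $T\to\pm\infty$, and $\cR\equiv0$.
\end{itemize}
\end{lemma}

\begin{proof}
Symmetric solutions of \eqref{eq:riccati} that are ordered at one point remain ordered. Thus $B_T\le B_{T'}\le B_0$ on $(0,T)$ when $0<T<T'$, and $B_T$ converges on $(0,\infty)$ to a solution $B^+$. For $0<s<T$ we have $\tr B_T(0)\ge\tr B_T(s)+\int_0^s\tr\cR$. Also $\tr B^+(s)\ge I(\gamma'(s))$ by Lemma \ref{lem:riccati}. Letting $T\to\infty$ gives (i).

In case (ii) the limits $B^\pm=\lim_{T\to\pm\infty}B_T$ are solutions on $\R$, with $B^+\le B^-$. By Lemma \ref{lem:riccati},
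\[
0\ge\tr(B^+-B^-)(0)=I(v)+I(-v)+\int_0^\infty|B^+|^2+\int_{-\infty}^0|B^-|^2\ .
\]
Both integrals therefore vanish. As the origin of the parameter is arbitrary, $B^\pm\equiv0$, and so $\cR\equiv0$.
\end{proof}

\section{The null splitting theorem}

\subsection{Maximum principle}
Let $F$ be the chronological future of a union of past inextendible causal curves, and let $P$ be the chronological past of a union of future inextendible causal curves. Assume that $F\cap P=\emptyset$, and put
\[
S:=\bar F\cap\bar P=\partial F\cap\partial P\ .
\]
From each point of $P$ there starts a future inextendible causal curve in $\bar P$. Taking limit curves, the same holds at each $q\in\partial P$. Such a curve cannot enter $P$, so it lies in the achronal set $\partial P$ and is a null geodesic. We call it a generator of $\partial P$. Dually, a past inextendible generator of $\partial F$ ends at each point of $\partial F$.

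If $q\in S$, any generator of $\partial F$ ending at $q$ and any generator of $\partial P$ starting at $q$ form a causal curve in the achronal set $S$, hence a null line. In particular both generators are unique. We call their union \emph{the line through $q$}.

The next proof follows the support hypersurface method of \cite{AGH,Galloway}.

\begin{proposition}\label{prop:max}
Suppose that the line $\gamma$ through $q\in S$ is tame and that ANEC holds near $\gamma$. Then in a neighborhood of $q$ the sets $\partial F$, $\partial P$ and $S$ coincide and form a smooth totally geodesic null hypersurface. Moreover $\cR\equiv0$ along $\gamma$.
\end{proposition}

\begin{proof}
The last statement is Lemma \ref{lem:cones}(ii). Choose normal coordinates $(t,y,z)\in\R\times\R^m\times\R$ at $q=\gamma(0)$, with $\partial_t$ future directed and $\gamma'(0)=k_0:=\partial_t+\partial_z$. Near $q$, the boundaries $\partial F$ and $\partial P$ are Lipschitz graphs over $(y,z)$. They meet $\{z=0\}$ in graphs $t=u_F(y)$ and $t=u_P(y)$. The function $w:=u_F-u_P$ is nonnegative and vanishes at $0$.

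\emph{Step 1: support functions.} Let $\psi$ be a function whose $1$-jet $J=(y,\psi,D\psi)$ is close to $0$. Its graph in $\{z=0\}$ is spacelike and has a unique null normal $k(J)$ near $k_0$ with $dt(k)=1$. The null second fundamental form and expansion in this direction are
\begin{equation}\label{eq:graph}
\chi_{ij}=\mu(J)\psi_{ij}+\chi^0_{ij}(J)\ ,\qquad\theta[\psi]=a^{ij}(J)\psi_{ij}+b(J)\ .
\end{equation}
All coefficients are smooth in $J$, with $\mu=-g(k,\partial_t)>0$ and $(a^{ij})$ positive definite.

Limits of generators are generators, and the generators at $q$ are unique. So the generators at points near $q$, normalized by $dt=1$, have tangents near $k_0$. Let $V$ be a small ball about $0$ and let $y\in V$. Take a generator $\alpha$ of $\partial P$ starting at $(u_P(y),y,0)$. The past cone of $\alpha(T)$ is smooth near $\alpha(0)$ and lies in $\bar P$. It cuts $\{z=0\}$ in the graph of a function $\psi^P_T\le u_P$, defined near $y$, with equality at $y$. Its $1$-jet $J_P$ at $y$ does not depend on $T$, and $k(J_P)=\alpha'(0)$. Dually we obtain $\psi^F_T\ge u_F$, with $1$-jet $J_F$.

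Lemma \ref{lem:cones}(i), its dual, and ANEC give at $y$
\begin{equation}\label{eq:supports}
\lim_{T\to\infty}\theta[\psi^P_T]\ge I(k(J_P))\ ,\qquad\lim_{T\to\infty}\theta[\psi^F_T]\le-I(-k(J_F))\le I(k(J_F))\ .
\end{equation}
The Hessians at $y$ are monotone in $T$, and for $T=1$ they depend continuously on the initial vector of the generator. Hence, uniformly for $y\in V$ and $T\ge1$,
\begin{equation}\label{eq:hess}
D^2\psi^P_T(y)\ge-C\ ,\qquad D^2\psi^F_T(y)\le C\ .
\end{equation}

\emph{Step 2: $w$ vanishes near $0$.} Suppose not. Then there is a closed ball $\bar B(y_0,\rho)$ on which $w>0$ except at a single boundary point $y_1$, with $V_1:=\bar B(y_1,\rho/2)\subset V$. For $\Lambda\ge1$ put
\[
e(y)=\exp(-\Lambda|y-y_0|^2)\ ,\qquad\beta=e-\exp(-\Lambda\rho^2)\ .
\]
Given $\Lambda$, choose $\sigma>0$ so small that $w-\sigma\beta>0$ on $\partial V_1$ and $\sigma|D^2\beta|\le1$ on $V_1$. Since $w-\sigma\beta$ vanishes at $y_1$, it has a nonpositive minimum at an interior point $y_2$ of $V_1$. For the support functions at $y_2$, the function $\psi^F_T-\psi^P_T-\sigma\beta$ also has a local minimum at $y_2$. At that point, therefore,
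\[
0\le w\le\sigma e\ ,\qquad D\psi^F_T-D\psi^P_T=\sigma D\beta\ ,\qquad D^2\psi^F_T-D^2\psi^P_T\ge\sigma D^2\beta\ .
\]
The first two relations give $|J_F-J_P|\le C\Lambda\sigma e$. The third, with \eqref{eq:hess}, bounds both Hessians from both sides. As $|y_2-y_0|\ge\rho/2$, equation \eqref{eq:graph} yields
\[
\theta[\psi^F_T]-\theta[\psi^P_T]\ge\sigma a^{ij}(J_F)\beta_{ij}-C|J_F-J_P|\ge(c\Lambda^2-C\Lambda)\sigma e\ ,
\]
with $c>0$ and $C$ independent of $\Lambda$, $\sigma$ and $T$. By \eqref{eq:supports} and the Lipschitz property of $I$, the limit of the left side is at most $C|J_F-J_P|\le C\Lambda\sigma e$. This is a contradiction for large $\Lambda$.

\emph{Step 3: regularity.} Near $0$, the function $u:=u_F=u_P$ has upper and lower supports obeying \eqref{eq:hess}. It is thus semiconcave and semiconvex, hence $C^{1,1}$. Its graph lies in $S$, and Lemma \ref{lem:cones}(ii) applies to the line through each point of the graph. So the second fundamental forms of both supports tend to zero as $T\to\infty$. Wherever $u$ is twice differentiable we have $D^2\psi^P_T\le D^2u\le D^2\psi^F_T$, and therefore
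\[
\mu(y,u,Du)\,u_{ij}+\chi^0_{ij}(y,u,Du)=0\quad\text{almost everywhere.}
\]
It follows that $u$ is $C^2$, and then smooth. The lines through its graph are its normal geodesics in the direction $k$. Near $q$ they sweep out a smooth null hypersurface contained in $S$, which must agree with the graphs $\partial F$ and $\partial P$. Its Weingarten map vanishes at $z=0$, and $\cR\equiv0$ along its generators. By \eqref{eq:riccati} it is totally geodesic.
\end{proof}

\subsection{Proofs of Theorem \ref{thm:split} and Corollary \ref{cor:simple}}

\begin{proof}[Proof of Theorem \ref{thm:split}]
If $\gamma$ is a null line, then $F=I^+(\gamma)$ and $P=I^-(\gamma)$ are disjoint. The closed achronal set $S$ contains $\gamma$, and Proposition \ref{prop:max} applies at each of its points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
A null geodesic of $g$ is a null geodesic of $\bar g=\Omega^2g$, with affine parameters related by $ds=\Omega^{-2}d\bar s$. Since $\Omega$ vanishes at the endpoints, the geodesic is complete for $g$. On null vectors, $\ric_g=\ric_{\bar g}+m\,\Omega^{-1}\hess_{\bar g}\Omega$. Writing $\bar k=d\gamma_v/d\bar s$, we get
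\[
I(v)=\int_0^{\bar s(v)}\left(\Omega^2\ric_{\bar g}+m\,\Omega\hess_{\bar g}\Omega\right)(\bar k,\bar k)\,d\bar s\ .
\]
The exit parameter $\bar s(v)$ is smooth by transversality. Hence $I$ is smooth, every null geodesic is tame, and Theorem \ref{thm:split} applies.
\end{proof}

\section{The time delay}

\noindent In this section and the next, $(M,g)$ is globally hyperbolic and uniformly asymptotically flat. Decreasing $\tau$ and $\epsilon$ if necessary, we assume that
\[
\tau\ne1\ ,\qquad\epsilon<\min(1,\tau)\ ,\qquad2\tau\ge n-2+\epsilon\ .
\]
We orient $t$ to the future, and increase $R$ so that on $\Mext$ future causal vectors obey $dt\ge\frac23|dx|$, while nonzero vectors with $dt\ge2|dx|$ are timelike. Norms of vectors refer to their coordinate components.

\subsection{Plane waves}
Fix a unit vector $\omega\in\R^n$ and rotate the coordinates so that $x=(y,z)\in\R^m\times\R$ and $\omega=\partial_z$. Put
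\[
\ell=\partial_t+\partial_z\ ,\qquad\cO^\pm=\{\pm z+|y|/2>R_1\}\subset\Mext\ .
\]
We construct incoming and outgoing phases, as is done in long range scattering theory \cite{IK}.

\begin{lemma}\label{lem:waves}
There is $\delta>0$ such that the following holds for all large $R_1$, uniformly in $\omega$. Let $p\in\cO^+$, $r_0=r(p)$, and $v,v'\in T_pM$ with $|v-\ell|,|v'-\ell|<\delta$.
\begin{itemize}
\item[(i)] For all $s\ge0$ the geodesic $\gamma_v$ exists and lies in $\cO^+$, with $r\ge(r_0+s)/C$ and $|\gamma_v'-v|\le Cr_0^{-\tau}$. The limit $v_\infty=\lim_{s\to\infty}\gamma_v'(s)$ exists.
\item[(ii)] The function $I$ is locally Lipschitz in $(p,v)$, and
\[
|I(v)|\le Cr_0^{-m-\epsilon}\ ,\qquad|I(v)-I(v')|\le Cr_0^{-1-\tau}|v-v'|\ .
\]
\item[(iii)] Exactly one such vector $v=k^+(p)$ has $v_\infty=\ell$. The field $k^+$ is null and geodesic, $k^+=-\nabla U^+$ for a $C^2$ function $U^+$ on $\cO^+$, and
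\[
k^+-\ell=O(r^{-\tau})\ ,\qquad\partial k^+=O(r^{-1-\tau})\ .
\]
\end{itemize}
\end{lemma}

\begin{proof}
While $|\gamma_v'-\ell|<2\delta$, the functions $z+\frac12|y|$ and $z+\frac34|y|$ increase at rate at least $\frac12$. The second is comparable to $r$ on $\cO^+$. Thus $r\ge(r_0+s)/C$, and the geodesic equation bounds the coordinate acceleration by $C(r_0+s)^{-1-\tau}$. For large $R_1$ a continuity argument gives (i).

The coordinate components $Z$ of a variation field through such geodesics obey
\[
|Z''|\le C(r_0+s)^{-2-\tau}|Z|+C(r_0+s)^{-1-\tau}|Z'|\ .
\]
With $A=|Z'(0)|+|Z(0)|/r_0$, another continuity argument gives
\begin{equation}\label{eq:var}
|Z(s)|\le CA(r_0+s)\ ,\qquad|Z''(s)|\le CA(r_0+s)^{-1-\tau}\ .
\end{equation}
Since $\ric=O(r^{-2-\tau})$ and $\partial\ric=O(r^{-3-\tau})$, the variation of $I$ is at most $CAr_0^{-1-\tau}$. Together with $\ric=O(r^{-n-\epsilon})$, this proves (ii).

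By \eqref{eq:var}, $\gamma_v'(s)\to v_\infty$ locally in $C^1$ as a function of $(p,v)$, with $\partial_vv_\infty=\id+O(r_0^{-\tau})$ and $\partial_pv_\infty=O(r_0^{-1-\tau})$. The contraction principle and the implicit function theorem give a unique $C^1$ field $k^+$ with the stated bounds. It is null because $\eta(\ell,\ell)=0$, and geodesic by uniqueness. The momenta $g(\gamma_v'(s),\partial_a)$ Poisson commute as functions on $T^*M$, since the geodesic flow is symplectic. So do their limits. The graph of $g(k^+,\cdot)$ is a regular level set of these limits, hence Lagrangian. This form is therefore closed, and it is exact because $\cO^+$ is contractible.
\end{proof}

Dually, there is a future directed null geodesic field $k^-=-\nabla U^-$ on $\cO^-$ that tends to $\ell$ in the past. The phases $U^\pm$ are defined up to constants, which we fix arbitrarily. They obey $dU^\pm=dt-dz+O(r^{-\tau})$. They are nondecreasing along future causal curves in their domains, and increasing along timelike ones.

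The surface $\Sigma=\{z=0,\ U^-=0\}\subset\cO^+\cap\cO^-$ is a graph $t=u(y)$ over $|y|>2R_1$. We define the \emph{time delay} by
\begin{equation}
\phi(y):=U^+(u(y),y,0)\ .
\end{equation}
The first derivatives of $u$ and $\phi$ are $O(r^{-\tau})$, and the second derivatives are $O(r^{-1-\tau})$.

\subsection{A differential inequality}
Let $\Delta_\Sigma$ be the Laplacian of the induced metric on $\Sigma$, and $\Delta$ the flat Laplacian in $y$.

\begin{lemma}\label{lem:laplace}
We have $\Delta\phi=O(r^{-m-\epsilon})$. If all scattering null geodesics obey ANEC, then
\begin{equation}\label{eq:super}
\Delta_\Sigma\phi\le Cr^{-1-\tau}|D\phi|\ .
\end{equation}
\end{lemma}

\begin{proof}
At a point of $\Sigma$, let $e_i$ be an orthonormal tangent basis and $N$ the null normal with $g(k^-,N)=-1$. Since $k^+$ is null,
\[
k^+=\lambda k^--\nabla^\Sigma\phi+\frac{|\nabla^\Sigma\phi|^2}{2\lambda}N\ ,\qquad\lambda=1+O(r^{-\tau})\ .
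\]
In particular $|k^+-\lambda k^-|\le C|D\phi|$. Let $\theta^\pm$ be the expansions of $k^\pm$. Then $\theta^-=-\tr_\Sigma\hess U^-$. The vectors $e_i+\lambda^{-1}g(e_i,k^+)N$ are orthonormal and orthogonal to $k^+$, so
\[
\theta^+=-\tr_\Sigma\hess U^++O(r^{-1-\tau}|D\phi|)\ .
\]
Now hold $\lambda$ fixed and apply the formula $\Delta_\Sigma f=\tr_\Sigma\hess f+g(\nabla f,\vec H)$ to $f=U^+-\lambda U^-$, which restricts to $\phi$. The mean curvature vector $\vec H$ is $O(r^{-1-\tau})$, and we obtain
\begin{equation}\label{eq:delta}
\Delta_\Sigma\phi=\lambda\theta^--\theta^++O(r^{-1-\tau}|D\phi|)\ .
\end{equation}
By Lemmas \ref{lem:riccati} and \ref{lem:waves}, $\theta^\pm=O(r^{-m-\epsilon})+O(r^{-1-2\tau})$. Also $(\Delta_\Sigma-\Delta)\phi=O(r^{-1-2\tau})$. Since $1+2\tau\ge m+\epsilon$, the first claim follows.

The geodesic with initial vector $k^-$ is scattering, by Lemma \ref{lem:waves}(i) and its dual. Under ANEC, Lemma \ref{lem:riccati} gives
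\[
\lambda\theta^--\theta^+\le-\lambda I(-k^-)-I(k^+)\le I(\lambda k^-)-I(k^+)\le Cr^{-1-\tau}|D\phi|\ .
\]
With \eqref{eq:delta}, this is \eqref{eq:super}.
\end{proof}

\subsection{The mass as a flux}
We use a superpotential for the linearized Einstein tensor $G^{(1)}$ of $h$ (\emph{cf} \cite{AD}). Indices are moved with $\eta$. For a constant vector $X$, put
\[
q_a=\partial^ch_{ac}-\partial_ah^c{}_c\ ,\qquad W_{ab}=X^c(\partial_ah_{bc}-\partial_bh_{ac})-X_aq_b+X_bq_a\ .
\]
Twice the linearized Ricci tensor is $\partial_a\partial^bh_{bc}-\Box h_{ac}+\partial_cq_a$, and the linearized scalar curvature is $\partial^bq_b$. The nonlinear terms in the curvature are $O(r^{-2-2\tau})$. Hence
\begin{equation}\label{eq:div}
\partial^bW_{ab}=2G^{(1)}_{ab}X^b=O(r^{-n-\epsilon})\ .
\end{equation}
By Stokes' theorem the limit
\[
Q(X)=\lim_{\rho\to\infty}\int_{\{t=t_0,\,r=\rho\}}W(\partial_t,\nu)\,dA
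\]
exists and does not depend on $t_0$. It is linear in $X$. For $X=\partial_t$ one finds $W_{0i}=\partial_jh_{ij}-\partial_ih_{jj}$, so
\begin{equation}\label{eq:QE}
Q(\partial_t)=2(n-1)|\mathbb S^{n-1}|\,E\ .
\end{equation}
Let $\Gamma$ be the fundamental solution of $\Delta$ on $\R^m$. It equals $\frac1{2\pi}\log|y|$ if $m=2$, and is a negative multiple of $|y|^{2-m}$ if $m\ge3$.

\begin{lemma}\label{lem:flux}
There is a constant $c$ such that $\phi=c-\frac12Q(\ell)\,\Gamma+o(|y|^{2-m})$.
\end{lemma}

\begin{proof}
In this proof $i,j$ label the $y$-coordinates. The geodesic equation reads $\frac{d}{ds}g(k,\partial_i)=\frac12(\partial_ih)(k,k)$. Integrate it from $\Sigma$, forward along $k^+$ and backward along $k^-$. Since $\partial_i\phi=\partial_iU^+-\partial_iU^-+O(|y|^{-2\tau})$, we get
\[
\partial_i\phi=\frac12\int_0^\infty(\partial_ih)(k^+,k^+)\,ds+\frac12\int_{-\infty}^0(\partial_ih)(k^-,k^-)\,ds+O(|y|^{-2\tau})\ .
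\]
Because $Du=O(|y|^{-\tau})$ and $\tau\ne1$, there is a constant $t_0$ with $u=t_0+O(|y|^{1-\tau})$. The two half-geodesics thus stay within $C|y|^{-\tau}(|y|+|s|)$ of the straight line $s\mapsto(t_0+s,y,s)$, and
\begin{equation}\label{eq:grad}
\partial_i\phi=\frac12\int_\R(\partial_ih)(\ell,\ell)(t_0+z,y,z)\,dz+O(|y|^{-2\tau})\ .
\end{equation}

Take $X=\ell$ and $\nu=y/|y|$. For $0\le\beta\le1$ define
\[
\Phi_\rho(\beta)=\int_{|y|=\rho}\int_\R W(\partial_t+\beta\partial_z,\nu)(t_0+\beta z,y,z)\,dz\,dA\ .
\]
The divergence theorem in $\{t=t_0\}$ and \eqref{eq:div} give $\Phi_\rho(0)=Q(\ell)+O(\rho^{-\epsilon})$. The $\beta$-derivative of the integrand is
\[
\frac{d}{dz}\left(zW_{z\nu}\right)+z\left(\partial_tW_{0\nu}-\partial_zW_{z\nu}\right)=\frac{d}{dz}\left(zW_{z\nu}\right)-z\,\nu^i\partial_jW_{ij}+O(|z|r^{-n-\epsilon})\ ,
\]
again by \eqref{eq:div}. On the right, the first term integrates to zero in $z$. The second integrates to zero over the sphere, since $W_{ij}$ is antisymmetric. So $\Phi_\rho(1)=Q(\ell)+O(\rho^{-\epsilon})$. Finally,
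\[
W(\ell,\nu)=(\partial_\ell h)(\nu,\ell)-(\partial_\nu h)(\ell,\ell)\ ,
\]
and the first term is a total derivative in $z$. Comparing with \eqref{eq:grad}, we find
\[
\lim_{\rho\to\infty}\int_{|y|=\rho}\partial_\nu\phi\,dA=-\tfrac12Q(\ell)\ .
\]

Cut off $\phi$ to a $C^2$ function on $\R^m$ that is unchanged near infinity. Then $f=\Delta\phi$ is $O(|y|^{-m-\epsilon})$ and has integral $-\frac12Q(\ell)$, so $\Gamma*f=-\frac12Q(\ell)\Gamma+o(|y|^{2-m})$. The difference $\phi-\Gamma*f$ is harmonic and $o(|y|)$, hence constant.
\end{proof}

\begin{corollary}\label{cor:min}
Suppose either that $Q(\ell)<0$, or that $Q(\ell)=0$ and all scattering null geodesics obey ANEC. Then $\phi$ has a limit $\phi_\infty\in(-\infty,\infty]$ at infinity, and $\phi(y)\le\phi_\infty$ for some $y$.
\end{corollary}

\begin{proof}
If $Q(\ell)<0$ this is immediate from Lemma \ref{lem:flux}. Let $Q(\ell)=0$, so that $\phi=c+o(|y|^{2-m})$, and suppose that $\phi>c$ everywhere. The function $\psi=|y|^{2-m-\epsilon}-\Gamma$ has
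\[
\Delta_\Sigma\psi=\epsilon(m-2+\epsilon)|y|^{-m-\epsilon}+O(|y|^{-m-\tau})\ .
\]
As $\epsilon<\tau$, there is $\rho$ such that $\Delta_\Sigma\psi>Cr^{-1-\tau}|D\psi|$ for $|y|\ge\rho$, with $C$ as in \eqref{eq:super}. Consequently $f=\phi-c-\sigma\psi$ has no local minimum in $|y|>\rho$, for any $\sigma>0$. Indeed, at such a point $D\phi=\sigma D\psi$ and $\Delta_\Sigma\phi\ge\sigma\Delta_\Sigma\psi$, contrary to \eqref{eq:super}.

Take $\sigma$ small. If $m\ge3$, then $f$ is positive on $|y|=\rho$, negative for large $|y|$, and tends to zero. If $m=2$, then $f\to\infty$, and $f$ takes a value below its minimum on $|y|=\rho$ because $\phi-c$ does. In both cases $f$ has an interior minimum, a contradiction.
\end{proof}

\section{The positive mass theorem}

\subsection{Fastest curves}
We first record that a detour through the interior takes a long time.

\begin{lemma}\label{lem:causal}
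Consider a future causal curve between points $p,q\in\Mext$ with $r(p)$ and $r(q)$ sufficiently large, and let $T=t(q)-t(p)$. Either the curve stays in $\Mext$ and its $x$-projection has length at most $\frac32T$, or $T\ge\frac12(r(p)+r(q))$. In both cases $T\ge\frac12|x(q)-x(p)|$.
\end{lemma}

\begin{proof}
Suppose the curve leaves $\Mext$, and let $p_1$ and $q_1$ be its first and last points on $\{r=R\}$. If $t(q_1)<t(p_1)-2\pi R$, then $q_1\ll p_1$ by a curve in $\{r=R\}$, which violates causality. So $T\ge\frac23(r(p)+r(q)-2R)-2\pi R$.
\end{proof}

Fix $L>2R_1$ so large that Lemma \ref{lem:causal} applies when $r\ge L$, and that the level sets of $U^\pm$ in $\{z=\pm L\}$ are graphs over $y\in\R^m$ with slope at most $\frac14$. Put
\[
\cN^\pm_c=\{\pm z\ge L,\ U^\pm=c\}\ ,\qquad\Sigma^\pm_c=\cN^\pm_c\cap\{z=\pm L\}\ .
\]
The set $\cN^-_c$ is a union of past inextendible null geodesics, and $\cN^+_c$ is a union of future inextendible ones.

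These sets are achronal. For a timelike curve with both ends on $\cN^-_c$ cannot stay in $\{z\le-L\}$, where $U^-$ increases along it. Its first point on $\{z=-L\}$ has $U^-\ge c$ and its last has $U^-\le c$. Moving these points along $t$-lines, we get two timelike related points of $\Sigma^-_c$. By Lemma \ref{lem:causal} and the slope bound they coincide, which violates causality. The argument for $\cN^+_c$ is dual.

\begin{proposition}\label{prop:fast}
Assume the hypothesis of Corollary \ref{cor:min}, and let ANEC hold near every scattering null line. Then $Q(\ell)=0$. Moreover, each generator of $\cN^-_0$ extends to a complete null line in $\partial I^+(\cN^-_0)$ along which $\cR\equiv0$. Distinct generators give disjoint lines, and the Weingarten map of $\cN^-_0$ vanishes.
\end{proposition}

\begin{proof}
\emph{Step 1: compactness.} Let $p_j\le q_j$, where $p_j\in\Sigma^-_0$, $z(q_j)=L$, and $U^+(q_j)$ is bounded above. We claim that along a subsequence either $p_j$ and $q_j$ converge, or
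\begin{equation}\label{eq:escape}
r(p_j)\to\infty\quad\text{and}\quad\liminf U^+(q_j)\ge\phi_\infty\ .
\end{equation}
Put $\rho_j=r(p_j)+r(q_j)$. Since $U^\pm(0,y,\pm L)=o(|y|)$ and $\partial_tU^\pm\ge\frac12$, both $|t(p_j)|$ and $t(q_j)$ are at most $C+o(\rho_j)$. Also $t(q_j)\ge t(p_j)$ by Lemma \ref{lem:causal}. So if $\rho_j$ is bounded, a subsequence converges.

If $\rho_j\to\infty$, Lemma \ref{lem:causal} shows that a causal curve from $p_j$ to $q_j$ stays in $\Mext$ and has spatial length $o(\rho_j)$. It therefore lies in $\cO^+\cap\cO^-$, and crosses $\{z=0\}$ at a point $a_j$ with $|y(a_j)|\to\infty$. There $U^-(a_j)\ge0$, so $a_j$ lies on or above $\Sigma$, and $U^+(q_j)\ge U^+(a_j)\ge\phi(y(a_j))$. This gives \eqref{eq:escape}.

\emph{Step 2: a fastest curve exists.} Let
\[
d=\inf\{U^+(q):q\in J^+(\Sigma^-_0),\ z(q)=L\}\ .
\]
Following $k^-$ backward and $k^+$ forward from a point of $\Sigma$, we see that every value of $\phi$ belongs to this set of numbers. If $d$ is such a value, it is attained. Otherwise $d<\phi_\infty$ by Corollary \ref{cor:min}, and a minimizing sequence subconverges by Step 1. The causal relation is closed, so in either case $d$ is finite and attained.

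Put $F=I^+(\cN^-_0)$ and $P=I^-(\cN^+_d)$. A timelike curve from $\cN^-_0$ to $\cN^+_d$ would have $U^-\ge0$ at its first point on $\{z=-L\}$, and $U^+\le d$ at its last point on $\{z=L\}$. The latter point would lie in the open set $I^+(\Sigma^-_0)$, contrary to the definition of $d$. Thus $F\cap P=\emptyset$, and we are in the setting of Section 3.1. By achronality, $\cN^-_0\subset\partial F$ and $\cN^+_d\subset\partial P$.

\emph{Step 3: every generator is fastest.} Let $K=\Sigma^-_0\cap J^-(\Sigma^+_d)$. This set is nonempty by Step 2 and closed by Step 1. Let $p\in K$, with $p\le q\in\Sigma^+_d$. Join the generator of $\cN^-_0$ ending at $p$, a causal curve from $p$ to $q$, and the generator of $\cN^+_d$ starting at $q$. The resulting curve lies in $S=\bar F\cap\bar P$, so it is the line through $p$. By Lemma \ref{lem:waves} and its dual it is scattering and tame.

Proposition \ref{prop:max} now shows that all points $p'\in\Sigma^-_0$ near $p$ lie in $S$. The line through $p'$ has tangent $k^-(p')$, so it crosses $\{z=L\}$ at a point $q'\in\partial P$ near $q$. The $t$-line through $q'$ meets $\Sigma^+_d\subset\partial P$, and $\partial P$ is achronal. Hence $q'\in\Sigma^+_d$. So $K$ is open, and $K=\Sigma^-_0$ by connectedness. The statements about generators follow from Proposition \ref{prop:max}, equation \eqref{eq:riccati}, and the uniqueness of the line through a point of $S$.

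\emph{Step 4: the delay is constant.} Let $a\in\Sigma$. The geodesic with tangent $k^-(a)$ is one of the lines just found, so its future limiting velocity is $\lambda\ell$ for some $\lambda$. By Lemma \ref{lem:waves}(i), $\lambda$ is close to $1$. By Lemma \ref{lem:waves}(iii), $k^-(a)=\lambda k^+(a)$. Hence $U^+$ is constant on the geodesic from $a$ onward, and $U^+(a)=d$. Thus $\phi\equiv d$, and Lemma \ref{lem:flux} gives $Q(\ell)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mass}}
Proposition \ref{prop:fast} shows that $Q(\ell)<0$ is impossible. So $Q(\partial_t+\omega)\ge0$ for every unit vector $\omega$. Adding the inequalities for $\omega$ and $-\omega$ and using \eqref{eq:QE}, we get $E\ge0$. This is part (i).

Now assume the hypotheses of part (ii). Then $Q(\partial_t+\omega)=0$ for every $\omega$, so Proposition \ref{prop:fast} applies in every direction and for every choice of the constant in $U^-$. Fix one direction, let $\Pi=\{z=-L\}$, and define
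\[
\Psi:\Pi\times\R\to M\ ,\qquad\Psi(p,s)=\exp_p(sk^-(p))\ .
\]
This is a $C^1$ local diffeomorphism. Indeed, variations of $p$ within a level set of $U^-$ give Jacobi fields that are parallel in $\gamma'^\perp/\gamma'$ and span it. A variation transverse to the level set gives a Jacobi field whose inner product with $\gamma'$ is a nonzero constant. Let $\tilde M$ be $\Pi\times\R$ with the smooth structure and metric pulled back by $\Psi$.

We show that $\tilde M$ is flat. Let $v$ be a null vector at $\Psi(p,s)$ close to $\partial_s\Psi$. By the dual of Lemma \ref{lem:waves}(i), $\gamma_v$ has a past limiting velocity, which is a positive multiple of some $\partial_t+\omega'$. By the dual of Lemma \ref{lem:waves}(iii), $\gamma_v$ is then a generator of an incoming plane wave with direction $\omega'$, so $\cR\equiv0$ along it. Thus the tidal curvature at $\Psi(p,s)$ vanishes for an open set of null directions, and by analyticity in the direction it vanishes for all of them. A Lorentzian curvature tensor that vanishes on all degenerate planes has constant sectional curvature \cite[Proposition 8.28]{ONeill}. By Schur's lemma the constant is the same throughout $\tilde M$, and by \eqref{eq:af} it is zero.

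Since $\tilde M$ is simply connected, it has a developing map $\mathcal D:\tilde M\to\R^{1,n}$, a local isometry. The map $\Psi$ identifies $\Pi\times(-\infty,0]$ with $\{z\le-L\}$, where the Christoffel symbols are $O(|z|^{-1-\tau})$. There the parallel coframe $d\mathcal D$ has a limit as $z\to-\infty$, independent of $(t,y)$. After a Lorentz transformation,
\[
d\mathcal D=\id+O(|z|^{-\tau})
\]
uniformly. So $\mathcal D$ maps each complete geodesic $\{p\}\times\R$ bijectively onto a straight line with direction $\ell$. The induced map $\Pi\to\R^{1,n}/\R\ell$ has differential within $O(L^{-\tau})$ of a fixed linear isomorphism, so it is bijective if $L$ was chosen large. Hence $\mathcal D$ is an isometry onto Minkowski space.

A local isometry from a geodesically complete manifold to a connected one is a covering \cite[Corollary 7.29]{ONeill}, so $\Psi$ is a covering. It remains to find a point with just one preimage. Suppose $a=\Psi(p,s)$ with $a\in\Pi$, and let $c=U^-(p)$. Both $a$ and $\Sigma^-_c$ lie in the achronal set $\partial I^+(\cN^-_c)$, and the $t$-line through $a$ meets $\Sigma^-_c$. So $a\in\Sigma^-_c$. Distinct generators give disjoint lines, so $p=a$, and $s=0$ by causality. Therefore $\Psi$ is an isometry. \qed

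\section{Examples}

\begin{proof}[Proof of Proposition \ref{prop:ex}(i)]
Let $\vartheta$ be the distance from the north pole of the unit sphere $\mathbb S^m$, $m\ge2$. Let $\chi:\R\to[0,1]$ be smooth, and positive exactly on $(0,1)$. On $\R^2\times\mathbb S^m$ consider
\[
g=-2\,du\,dv+H\,du^2+g_{\mathbb S^m}\ ,\qquad H=\tfrac12\chi(u)(1-\cos\vartheta)^2\ ,
\]
with $\partial_v$ future directed. Along a geodesic, $\dot u$ is constant, the component $x$ in the sphere obeys $\nabla_{\dot x}\dot x=\frac12\dot u^2\nabla H$, and $v$ is found by integration. So $g$ is complete. Also
\[
\ric(\gamma',\gamma')=(m-1)|\dot x|^2-\tfrac12\dot u^2\Delta_{\mathbb S^m}H\ .
\]

ANEC clearly holds if $\dot u=0$. If $\dot u=1$, the Ricci integral is $+\infty$ unless $\dot x=0$ both for $u\le0$ and for $u\ge1$. We claim that this happens only at the poles. A geodesic starting at rest from $\vartheta_0\in(0,\pi)$ moves along a meridian, and while $\vartheta\in[\vartheta_0,\pi]$ we have
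\[
0\le\ddot\vartheta=\tfrac12\chi(1-\cos\vartheta)\sin\vartheta\le\pi-\vartheta_0\ .
\]
Thus $\vartheta<\pi$ for $0\le u\le1$, and $\dot\vartheta>0$ at $u=1$, proving the claim. At the north pole $\Delta_{\mathbb S^m}H=0$, and at the south pole $\Delta_{\mathbb S^m}H\le0$. Hence every null geodesic obeys ANEC.

As $H\ge0$, the coordinate $v$ increases along future timelike curves. So $\{\vartheta=0,\ v=0\}$ is a null line. A totally geodesic null hypersurface containing it would have nearby generators, defined for $-1\le u\le2$ and starting off the poles, along which $\ric(\gamma',\gamma')=0$. They would have $\dot x=0$ for $u\le0$ and for $u\ge1$, which we have excluded.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ex}(ii)]
On $\R\times\R^n$ take the negative mass metric of Bardeen type
\[
g=-V\,dt^2+\frac{dr^2}{V}+r^2g_{\mathbb S^{n-1}}\ ,\qquad V=1+\frac{r^2}{(1+r^2)^{n/2}}\ .
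\]
It is smooth and static, with $V$ bounded above and below, so it is globally hyperbolic and null complete. Since $V=1+r^{2-n}+O(r^{-n})$, it is uniformly asymptotically flat with $E=-\frac12$. On either half of a radial null geodesic $r$ is an affine parameter, so $\ric(\gamma',\gamma')=-m\,r''/r=0$. It therefore suffices to show that no other null geodesic is achronal.

Put $w=1/r$ and $Y(w)=V/r^2=w^2+(1+w^{-2})^{-n/2}$. The last term is strictly increasing in $w$. A nonradial null geodesic has a single turning point $w_0$, and sweeps out the angle
\[
\Theta=2\int_0^{w_0}\frac{dw}{\sqrt{Y(w_0)-Y(w)}}<2\int_0^{w_0}\frac{dw}{\sqrt{w_0^2-w^2}}=\pi\ .
\]
Its two points at a large radius $\rho$ are separated by a coordinate time of at least $2\rho-o(\rho)$. The Euclidean chord between their positions has length at most $2\rho\sin(\Theta/2)$. It lies in $r\ge\rho\cos(\Theta/2)$, where $g$ tends to $\eta$ as $\rho\to\infty$. For large $\rho$ the two points are thus timelike related.
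\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} L.F. Abbott and S. Deser, \emph{Stability of gravity with a cosmological constant}, Nucl. Phys. B 195 (1982) 76--96.
\bibitem{AGH} L. Andersson, G.J. Galloway, and R. Howard, \emph{A strong maximum principle for weak solutions of quasi-linear elliptic equations with applications to Lorentzian and Riemannian geometry}, Comm. Pure Appl. Math. 51 (1998) 581--624.
\bibitem{BEE} J.K. Beem, P.E. Ehrlich, and K.L. Easley, \emph{Global Lorentzian geometry}, 2nd ed. (Marcel Dekker, 1996).
\bibitem{Borde} A. Borde, \emph{Geodesic focusing, energy conditions and singularities}, Class. Quantum Grav. 4 (1987) 343--356.
\bibitem{Cameron} P. Cameron, \emph{Positivity of mass in higher dimensions}, arXiv:2010.05086.
\bibitem{Case} J.S. Case, \emph{Singularity theorems and the Lorentzian splitting theorem for the Bakry-Emery-Ricci tensor}, J. Geom. Phys. 60 (2010) 477--490.
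\bibitem{CE} C. Chicone and P. Ehrlich, \emph{Line integration of Ricci curvature and conjugate points in Lorentzian and Riemannian manifolds}, Manuscripta Math. 31 (1980) 297--316.
\bibitem{Chrusciel} P.T. Chru\'sciel, \emph{A poor man's positive energy theorem: II. Null geodesics}, Class. Quantum Grav. 21 (2004) 4399--4415.
\bibitem{CG} P.T. Chru\'sciel and G.J. Galloway, \emph{A poor man's positive energy theorem}, Class. Quantum Grav. 21 (2004) L59--L63.
\bibitem{EG} P.E. Ehrlich and G.J. Galloway, \emph{Timelike splitting theorems}, Class. Quantum Grav. 7 (1990) 297--307.
\bibitem{FLPW} T. Faulkner, R.G. Leigh, O. Parrikar, and H. Wang, \emph{Modular Hamiltonians for deformed half-spaces and the averaged null energy condition}, JHEP 09 (2016) 038.
\bibitem{Galloway} G.J. Galloway, \emph{Maximum principles for null hypersurfaces and null splitting theorems}, Ann. Henri Poincar\'e 1 (2000) 543--567.
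\bibitem{Galloway2} G.J. Galloway, \emph{A note on the Lorentzian splitting theorem}, arXiv:2504.05028.
\bibitem{GG} G.J. Galloway and M. Graf, \emph{Rigidity of asymptotically $AdS_2\times S^2$ spacetimes}, arXiv:1803.10529.
\bibitem{GO} N. Graham and K.D. Olum, \emph{Achronal averaged null energy condition}, Phys. Rev. D 76 (2007) 064001.
\bibitem{HKP} E. Hafemann, E.-A. Kontou, and J.A. Procter, \emph{Positive energy theorem with weakened energy conditions and applications in semiclassical gravity}, arXiv:2612.03733.
\bibitem{HKT} T. Hartman, S. Kundu, and A. Tajdini, \emph{Averaged null energy condition from causality}, arXiv:1610.05308.
\bibitem{HWX} X. He, X. Wu, and N. Xie, \emph{From bending of light to positive mass: a non-PDE perspective}, arXiv:2101.02081.
\bibitem{IK} H. Isozaki and H. Kitada, \emph{Modified wave operators with time-independent modifiers}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 32 (1985) 77--104.
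\bibitem{ONeill} B. O'Neill, \emph{Semi-Riemannian geometry with applications to relativity} (Academic Press, 1983).
\bibitem{PW} G. Paternain and E. Woolgar, \emph{Conformal boundary rigidity from null geodesic travel times}, arXiv:2606.28689.
\bibitem{PSW} R. Penrose, R.D. Sorkin, and E. Woolgar, \emph{A positive mass theorem based on the focusing and retardation of null geodesics}, arXiv:gr-qc/9301015.
\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem. II}, Commun. Math. Phys. 79 (1981) 231--260.
\bibitem{Tipler} F.J. Tipler, \emph{Energy conditions and spacetime singularities}, Phys. Rev. D 17 (1978) 2521--2528.
\bibitem{Witten} E. Witten, \emph{A new proof of the positive energy theorem}, Commun. Math. Phys. 80 (1981) 381--402.
\bibitem{WW} E. Woolgar and W. Wylie, \emph{Curvature-dimension bounds for Lorentzian splitting theorems}, arXiv:1707.09058.
\bibitem{Finsler} \emph{Null maximum principle and null splitting theorem in Finsler spacetimes}, preprint, arXiv:2612.42655.
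\end{thebibliography}

\end{document}
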